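\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\title[Degree growth of curves]{Degree growth of curves under regular polynomial endomorphisms of $\A^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine how the degree of a plane curve grows under a regular polynomial endomorphism $F$ of degree $d>1$. For every such $F$ and every irreducible curve $C$, either $\deg F^n(C)$ is a constant multiple of $d^n$ for all large $n$, or it is bounded. In the second case the degrees are eventually periodic, and $C$ is preperiodic or is eventually mapped to a leaf of an invariant pencil or web. For regular polynomial endomorphisms of the plane, this settles a question on the degree growth of curves raised by Saleh and Yap.

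We also obtain the dichotomy on $\A^N$ for curves with a point at infinity whose orbit is eventually unramified.
\end{abstract}

\maketitle

\section{Introduction}

The degree of a cycle grows predictably under an endomorphism, but the degree of its support need not. Let $F$ be an endomorphism of $\P^N$ of degree $d>1$ over $\C$, let $C$ be an irreducible curve, and let $e_n$ be the degree of the map $F^n:C\to F^n(C)$. Then $e_n$ divides $e_{n+1}$, and the projection formula gives
\begin{equation}\label{eq:proj}
\deg F^n(C)=\frac{d^n}{e_n}\deg C .
\end{equation}
Saleh and Yap \cite{SY26} studied the degree growth of iterates of curves in connection with likely intersections. In \cite[Question 1.14]{SY26} they raise the problem for ample curves under an arbitrary surjective endomorphism of a projective surface. On $\P^2$, where every curve is ample, we take the problem in the following form.

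\begin{question}\label{q:main}
For which irreducible curves $C\subseteq\P^2$ does the limit of $(\deg F^n(C))^{1/n}$ exist, and for which is it equal to $d$?
\end{question}

\subsection{Invariant Curves at Infinity}
A polynomial endomorphism of $\A^N$ is {\bf regular} if it extends to an endomorphism of $\P^N$. We write $H_\infty=\P^N\setminus\A^N$ and $F_\infty=F|_{H_\infty}$.

For $N=2$, a non-superattracting fixed point of $F_\infty$ lies on exactly one invariant formal curve other than $H_\infty$, and this curve is transverse to $H_\infty$. See Xie \cite[Lemma 5.11]{Xie23}, and \cite{BJ00,DFR23} for analytic versions. Zhong \cite{Zho25} combined this fact with blow-ups at infinity to prove that degrees stabilize in any family containing a Zariski dense set of periodic curves. Branches at infinity also drive the work of Dujardin, Favre and Ruggiero \cite{DFR23} on the Dynamical Manin--Mumford Conjecture, and that of Yang and Zheng \cite{YZ26} on the Dynamical Mordell--Lang Conjecture. Superattracting points are excluded in \cite{DFR23}, and their local dynamics is studied in \cite{DFR25}.

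The results of \cite{Zho25} start from periodic curves of bounded degree. We apply the same method to the orbit of a single curve, with no periodicity and no degree bound assumed.

\subsection{Main Result}
Our main theorem holds with no assumption on the dynamics at infinity.

\begin{thm}\label{thm:main}
Let $F$ be a regular polynomial endomorphism of $\P^2$ of degree $d>1$ over $\C$, and let $C\subseteq\P^2$ be an irreducible curve. Then exactly one of the following holds:
\begin{enumerate}
\item there is a rational number $\kappa>0$ such that $\deg F^n(C)=\kappa d^n$ for all large $n$;
\item the sequence $\deg F^n(C)$ is bounded.
\end{enumerate}
\end{thm}

The second case can be described for any endomorphism of the plane.

\begin{thm}\label{thm:bounded}
Let $F$ be an endomorphism of $\P^2$ of degree $d>1$, and let $C$ be an irreducible curve such that $\deg F^n(C)$ is bounded. Then this sequence is eventually periodic. If $C$ is not preperiodic, then $F$ preserves a pencil or a web of algebraic curves, of which $F^n(C)$ is a leaf for all large $n$.
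\end{thm}

Together, the two theorems answer Question \ref{q:main} for regular polynomial endomorphisms.

\begin{cor}\label{cor:main}
Let $F$ and $C$ be as in Theorem \ref{thm:main}. The generating series of the sequence $\deg F^n(C)$ is rational, and $\lim_n(\deg F^n(C))^{1/n}$ exists and equals $1$ or $d$. If $F$ preserves no pencil and no web, then the limit is $d$ if and only if $C$ is not preperiodic.
\end{cor}

\begin{rmk}
Endomorphisms preserving a pencil or a web were classified in \cite{DJ08,FP15}. Among regular polynomial endomorphisms they are, up to iteration, skew products, homogeneous maps or quotients of split maps; see \cite[Section 7]{Zho25}. For split maps $(P(x),Q(y))$, one-variable methods are available, and we claim no novelty in that case.
\end{rmk}

\subsection{Beyond the Affine Plane}
The unramified part of the argument works in every dimension.

\begin{thm}\label{thm:higher}
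Let $F$ be a regular polynomial endomorphism of $\A^N$ of degree $d>1$, and let $C\subseteq\A^N$ be an irreducible curve. Suppose there is a point $p\in\overline C\cap H_\infty$ such that $F_\infty$ is unramified at $F_\infty^n(p)$ for all large $n$. Then the conclusion of Theorem \ref{thm:main} holds.
\end{thm}

We do not know whether the hypothesis on $p$ can be removed when $N\geq3$, and we do not treat endomorphisms of $\P^2$ without a totally invariant line. The dichotomy fails for polarized endomorphisms in general, as a variant of the examples in \cite{GTZ11} shows.

\begin{example}
Let $E=\C/\Z[i]$. The endomorphism $(4+2i,\,4-2i)$ of $E\times E$ is polarized with factor $20$. Its $n$-th iterate has degree $4^n$ on the diagonal, so the degrees of the images of the diagonal grow like $5^n$.
\end{example}

\section{Outline of the Paper}

By \eqref{eq:proj}, Theorem \ref{thm:main} says that the degrees are bounded as soon as $e_n\to\infty$. In Section \ref{sect:prelim} we show that $e_n$ can then be read on a single branch of $C$ at infinity. We extend the invariant curve lemma of \cite{Xie23,Zho25} from fixed points to arbitrary unramified orbits (Lemma \ref{lem:stable}). At a superattracting point of local degree $c<d$, we treat the branches whose iterates stay away from the divisor at infinity (Lemma \ref{lem:krasner}).

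Section \ref{sect:wedge} deals with the remaining branches, for which no local argument can suffice. For instance, under the germ $(z^4,w^2)$ the images of the arc $(s,s)$ are covered $2^n$ times, which would give intermediate growth. We attach an algebraic number $\Lambda$ to such a branch. A Schwarz lemma for symmetric differentials shows that $|\Lambda|_v\leq1$ at every place $v$. A capacity estimate and the product formula then give a contradiction.

Section \ref{sect:proof} proves Theorems \ref{thm:main} and \ref{thm:higher}. When $c=d$ we pass to an exceptional divisor, following \cite{Zho25}. Finally, Section \ref{sect:bounded} proves Theorem \ref{thm:bounded} and gives an example.

\section{Preliminaries}\label{sect:prelim}

In this section, we prove three lemmas on branches at infinity and two on rational functions.

\begin{lem}\label{lem:normal}
Let $F$ be a regular polynomial endomorphism of $\A^N$, and let $C\subseteq\A^N$ be an irreducible curve with $e_n\to\infty$. After replacing $C$ with some $F^m(C)$, there are $T\in\{\A^1,\Gm\}$ and normalizations $\gamma_n:T\to F^n(C)$ such that
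\begin{equation}\label{eq:factor}
F^n\circ\gamma_0=\gamma_n\circ\varphi_n ,
\end{equation}
where $\varphi_n(t)$ is a monic polynomial of degree $e_n$ with $\varphi_n(0)=0$. If $T=\Gm$, then $\varphi_n=t^{e_n}$, and either end of $C$ can be placed at $t=\infty$.
\end{lem}

\begin{proof}
Let $T_n$ be the normalization of the affine curve $F^n(C)$. The map $T_0\to T_n$ is finite, so the Euler characteristics satisfy $\chi(T_0)\leq e_n\chi(T_n)$. Hence $\chi(T_n)\geq0$ for large $n$, and $T_n$ is $\A^1$ or $\Gm$. The number of ends of $T_n$ does not increase, so it is eventually constant. Finite self-maps of $\A^1$ are polynomials and those of $\Gm$ are monomials. We normalize them by the choice of a coordinate on $T_n$.
\end{proof}

\begin{defn}
An {\bf arc} in $(\C\times\C^{N-1},0)$ is a tuple $\alpha=(z(s),w(s))$ of elements of $s\C[[s]]$ with $z\neq0$. Its {\bf index} $\iota(\alpha)$ is the degree of $\C((s))$ over the closed subfield generated by $\C$ and the components of $\alpha$. We put $q(\alpha)=\ord_s z/\iota(\alpha)$. This is the intersection number of $\{z=0\}$ with the branch parametrized by $\alpha$.
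\end{defn}

The next lemma extends \cite[Lemma 5.11]{Xie23} and \cite[Lemma 3.4]{Zho25} to orbits that need not be periodic.

\begin{lem}\label{lem:stable}
Let $F_n=(z^dU_n,P_n)$, $n\geq0$, be formal self-maps of $(\C\times\C^{N-1},0)$, with $d>1$, $U_n(0)\neq0$ and $\partial_wP_n(0)$ invertible. Let $\alpha_n$ be arcs with $\alpha_{n+1}=F_n\circ\alpha_n$. Then either $\iota(\alpha_n)$ is bounded, or $q(\alpha_n)=1$ for all $n$.
\end{lem}

\begin{proof}
Given $\sigma\in z\C[[z]]^{N-1}$, the equation $P_n(z,w)=\sigma(z^dU_n(z,w))$ has a unique solution $w=\tau_n(\sigma)\in z\C[[z]]^{N-1}$, by the implicit function theorem. If $\sigma\equiv\sigma'$ modulo $z^j$, then $\tau_n(\sigma)\equiv\tau_n(\sigma')$ modulo $z^{dj}$. So there is a unique sequence $(\sigma_n)$ with $\sigma_n=\tau_n(\sigma_{n+1})$.

Put $\tilde w_n=w-\sigma_n(z)$. Then $\tilde w_{n+1}\circ F_n$ vanishes on $\{\tilde w_n=0\}$. It therefore equals $M_n\tilde w_n$, for a matrix $M_n$ with $M_n(0)=\partial_wP_n(0)$. It follows that $\ord_s(\tilde w_n\circ\alpha_n)$ does not depend on $n$. If this order is finite, then $\iota(\alpha_n)$ divides it. Otherwise $\alpha_n$ parametrizes the graph of $\sigma_n$, and $q(\alpha_n)=1$.
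\end{proof}

The branches in the following lemma are those of the invariant Cantor set of \cite{DFR25}. Their multiplicities can be unbounded in general, and it is algebraicity that bounds them here.

\begin{lem}\label{lem:krasner}
Let $F=(z^dU,P)$ be a formal self-map of $(\C^2,0)$ with $U(0)\neq0$ and $c=\ord_wP(0,w)<d$. Let $\alpha_n=(z_n,w_n)=F^n\circ\alpha_0$ be arcs. Suppose there are $\epsilon,M>0$ such that, for all $n$:
\begin{enumerate}
\item $\ord_sw_n\geq\epsilon\ord_sz_n$;
\item $\alpha_n$ lies on an algebraic curve of degree at most $Mq(\alpha_n)$.
\end{enumerate}
Then $q(\alpha_n)$ is bounded.
\end{lem}

\begin{proof}
Fix $n$, put $q=q(\alpha_n)$, and let $w^{(1)}(z),\dots,w^{(q)}(z)$ be the Puiseux expansions of the branch. They are conjugate over $\C((z))$. Let $R$ be an irreducible polynomial of degree at most $Mq$ vanishing on the branch. B\'ezout's theorem for $R$ and $\partial_wR$ gives, for each $i$,
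\begin{equation}\label{eq:disc}
\sum_{j\neq i}\ord_z\bigl(w^{(i)}-w^{(j)}\bigr)\leq\ord_z\partial_wR\bigl(z,w^{(i)}\bigr)\leq M^2q .
\end{equation}

Choose $m$ with $\epsilon(d/c)^m>2M^2$. By Weierstrass preparation, $w\circ F^m$ is a unit times a monic polynomial in $w$ of degree $c^m$. By (1), its value on each $w^{(i)}$ has $z$-order at least $\epsilon d^m$. So one of its roots $\varrho$ satisfies
\[
\sum_{i=1}^q\ord_z\bigl(w^{(i)}-\varrho\bigr)>2M^2q .
\]
Number the expansions so that $w^{(1)}$ is closest to $\varrho$. For $i\neq1$ we then have $\ord_z(w^{(i)}-\varrho)\leq\ord_z(w^{(i)}-w^{(1)})$. By \eqref{eq:disc},
\[
\ord_z\bigl(w^{(1)}-\varrho\bigr)>M^2q\geq\ord_z\bigl(w^{(1)}-w^{(i)}\bigr)\qquad(i\neq1).
\]
Krasner's lemma gives $w^{(1)}\in\C((z))(\varrho)$. Hence $q\leq c^m$.
\end{proof}

Now let $g$ be a rational function of degree $d$ with $g(W)=W^c+O(W^{c+1})$, where $2\leq c<d$. Let $\beta(W)=W+\cdots$ be its B\"ottcher coordinate, so that $\beta\circ g=\beta^c$, and put $\Psi=\beta^{-1}$. For $\xi$ with $\xi^{c^m}=1$ for some $m$, let
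\[
Z_\xi\subseteq S:=\P^1\times\P^1
\]
be the Zariski closure of the germ $(\Psi(s),\Psi(\xi s))$. It is an irreducible component of the curve $g^m(x)=g^m(y)$. On its normalization $\tilde Z_\xi$, let $\mathcal M_\xi\subseteq\Omega_{\tilde Z_\xi}$ be the line bundle generated by the pull-backs of local $1$-forms on $S$.

We will use the following theorem of Levin \cite[Theorem 1]{Lev90}. Let $f$ be a rational function of degree at least $2$ with equilibrium measure $\mu$, and let $\Delta$ be a disc centered on its Julia set. Suppose there is an infinite normal family of holomorphic maps $\sigma:\Delta\to\P^1$, with no constant limit, such that $\sigma^*\mu=\mu$ on $\Delta$. Then $f$ is conjugate to a power map, to a Chebyshev polynomial up to sign, or to a Latt\`es map.

\begin{lem}\label{lem:positive}
We have $\deg\mathcal M_\xi>0$ for all but finitely many $\xi$.
\end{lem}

\begin{proof}
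Let $\pi_1,\pi_2:\tilde Z_\xi\to\P^1$ be the projections. Since $g^m\circ\pi_1=g^m\circ\pi_2$, they have the same degree $\delta$ and the same total ramification $R$. Also $\pi_1^*\mu=\pi_2^*\mu$, where $\mu$ is the equilibrium measure of $g$.

Consider a point of $\tilde Z_\xi$ over $(x,y)$, and let $m_1,m_2$ be the local degrees of $g^m$ at $x$ and $y$. The local degrees of the two projections are the coprime integers
\[
r_1=m_2/\gcd(m_1,m_2),\qquad r_2=m_1/\gcd(m_1,m_2).
\]
Let $M$ be the product of the local degrees of $g$ at all its critical points. If $g^m(x)=g^m(y)$ is not periodic, then $m_1,m_2\leq M$. If it is periodic, each $m_i$ is a power of the local degree of its cycle times an integer at most $M$. In both cases $\min(r_1,r_2)\leq M$.

Put $R_0=\sum(\min(r_1,r_2)-1)$, summed over all points of $\tilde Z_\xi$. By Riemann--Hurwitz, $\deg\mathcal M_\xi=R-R_0-2\delta$. Since $r_1$ and $r_2$ are coprime,
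\[
R_0\leq M\sum|r_1-r_2|=2M(R-R_0).
\]
Thus $\deg\mathcal M_\xi\leq0$ implies $R\leq(4M+2)\delta$.

Suppose this happens for infinitely many $\xi$. Since a curve has finitely many branches at $(0,0)$, it happens for infinitely many distinct curves. Fix $8M+7$ disjoint discs centered on the Julia set. For each of these curves, at least $(8M+7)\delta-2R\geq3\delta$ components of the preimages of the discs under $\pi_1$ map isomorphically to their discs. Give $\P^1$ area $1$. The images of these components under $\pi_2$ have total area at most $\delta$, counted with multiplicity. So one of them gives a holomorphic map $\sigma=\pi_2\circ\pi_1^{-1}$ on one of the discs, with area at most $1/3$ and $\sigma^*\mu=\mu$.

We obtain infinitely many such maps on the same disc. They form a normal family, by Zalcman's lemma and the area bound. No limit is constant, because $\mu$ has continuous potentials and so the identity $\sigma^*\mu=\mu$ passes to the limit. But none of the maps in Levin's theorem has a superattracting fixed point of local degree less than its degree. This is a contradiction.
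\end{proof}

Write $([X_1:X_2],[X_1':X_2'])$ for the coordinates on $S$, and put $S_{ij}=\{X_iX_j'\neq0\}$.

\begin{lem}\label{lem:differential}
Let $\mathcal Z=\{Q=0\}\subseteq S$ be a reduced curve containing some $Z_\xi$ with $\deg\mathcal M_\xi>0$. Then there are $l\geq1$ and sections $\omega_{ij}$ of $\Sym^l\Omega_S\otimes\mathcal O(-1,0)$ over $S_{ij}$ such that:
\begin{enumerate}
\item no $\omega_{ij}$ restricts to zero on $Z_\xi$;
\item the differences $\omega_{ij}-\omega_{i'j'}$, viewed as functions on the tangent bundle, vanish on $\{Q=dQ=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu:\tilde{\mathcal Z}\to\mathcal Z$ be the normalization, $\mathfrak c$ the conductor, and $\mathcal I$ the ideal of the singular points of $\mathcal Z$. Let $A$ be the divisor on $\tilde Z_\xi$ defined by $\mathcal I\mathfrak c$. For every $l$, the image of
\[
\mathcal I\cdot\Sym^l\Omega_S\longrightarrow\nu_*\Omega_{\tilde{\mathcal Z}}^{\otimes l}
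\]
contains $\nu_*(\mathcal M_\xi^{\otimes l}(-A))$, extended by zero on the other components. For large $l$, the line bundle $\mathcal M_\xi^{\otimes l}(-A)\otimes\nu^*\mathcal O(-1,0)$ has a non-zero section. On each affine open set $S_{ij}$, lift it to a section $\omega_{ij}$ of $\mathcal I\cdot\Sym^l\Omega_S\otimes\mathcal O(-1,0)$. The lifts agree on vectors tangent to $\mathcal Z$ at its smooth points, and they all vanish at its singular points.
\end{proof}

\section{Branches Attracted to the Divisor at Infinity}\label{sect:wedge}

In this section, we treat the branches that fail condition (1) of Lemma \ref{lem:krasner}. We allow weights, so that the result also applies after a blow-up.

Give $x$ and $y$ coprime positive weights $k$ and $r$, and put $\eta=1/(kr)$. Let $\Pi=(X,Y)$ be a basis of the span of $x^r$ and $y^k$, and put $W=Y/X$. Let $F$ be a polynomial endomorphism of $\A^2$. Let $\mathbf g=(g_1,g_2)$ be a pair of binary forms of degree $d$ with $\Res(\mathbf g)\neq0$, and let $g(W)=g_2(1,W)/g_1(1,W)$. Let $\gamma_n:T\to\A^2$ be morphisms satisfying \eqref{eq:factor}, with $T$ and $\varphi_n$ as in Lemma \ref{lem:normal}. We require $e_0=1$, $e_n\mid e_{n+1}$ and $e_{n+1}\leq d^2e_n$. We assume:
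\begin{itemize}
\item[(H1)] the components of $\Pi\circ F-\mathbf g\circ\Pi$ have weighted degree less than $dkr$;
\item[(H2)] $g_1(1,W)=1+O(W)$ and $g_2(1,W)=W^c+O(W^{c+1})$, where $2\leq c<d$;
\item[(H3)] at $t=\infty$, the function $X\circ\gamma_0$ has a pole of order $a$ and $W\circ\gamma_0$ has a zero of order $b$, where $0<2cb<\eta a$.
\end{itemize}

\begin{prop}\label{prop:wedge}
Under these assumptions, the sequence $e_n$ is bounded.
\end{prop}

For the rest of the section we assume that $e_n\to\infty$, and we derive a contradiction. We write $\Pi_n=(X_n,Y_n)=\Pi\circ F^n\circ\gamma_0$ and $W_n=Y_n/X_n$.

\subsection{Reduction to a Number Field}
Choose a finitely generated $\Q$-algebra $\mathcal R\subseteq\C$ containing the coefficients of $F$, $\gamma_0$, $\Pi$ and $\mathbf g$. We also require that $\Res(\mathbf g)$, the determinant of the basis $\Pi$, and the leading coefficients of $X_0$ and $Y_0$ be units of $\mathcal R$.

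The leading term of $X_n$ is the $d^n$-th power of that of $X_0$. If $T=\A^1$, then $X_n$ is a polynomial in $\varphi_n$. Hence $\varphi_n$ is, up to an affine change, the polynomial part of $X_n^{e_n/(ad^n)}$. It follows that $\varphi_n\in\mathcal R[t]$, and Euclidean division shows that $\gamma_n$ is defined over $\mathcal R$. For $T=\Gm$ this is clear. All our assumptions therefore survive reduction modulo a maximal ideal of $\mathcal R$. So we may assume that everything is defined over a number field $K$.

Fix a place $v$ of $K$ and work over $\C_v$, with the maximum norm on $\C_v^2$. If $v$ is finite, we use Berkovich analytifications. We use the maximum principle, the Dirichlet problem and logarithmic capacity as developed in \cite{BR10,Thu05}. Implied constants may depend on $v$.

By (H1),
\begin{equation}\label{eq:approx}
\Pi\circ F=\mathbf g\circ\Pi+O\bigl(\max(1,\|\Pi\|)^{d-\eta}\bigr).
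\end{equation}
So $G=\lim_nd^{-n}\log^+\|\Pi_n\|$ is a continuous subharmonic function on $T$, and
\begin{equation}\label{eq:green}
\log^+\|\Pi_n\|=d^nG+O(1).
\end{equation}
By \eqref{eq:factor}, we have $G(t)=G(t')$ whenever $\varphi_n(t)=\varphi_n(t')$.

Let $\Omega(\lambda)$ be the component of $\{G>\lambda\}$ that contains all $t$ with $|t|$ large. If $T=\A^1$, it is the whole of $\{G>\lambda\}$, by the maximum principle. If $T=\Gm$, then $G$ is invariant under an infinite group of roots of unity, so by continuity it is a convex function of $\log|t|$. In both cases, $\Omega(\lambda)$ is a union of fibers of each $\varphi_n$.

\subsection{B\"ottcher Coordinates on a Wedge}
Wedges of the following kind appear in \cite{Uen16,DFR25}. For small $\rho>0$, put
\[
\mathcal U=\{|W|<\rho,\ |X|^{-\eta}<|W|^{2c}\}\subseteq\A^2 .
\]
On $\mathcal U$, (H2) and \eqref{eq:approx} give
\[
X\circ F=X^d(1+O(W)),\qquad \beta(W\circ F)=\beta(W)^c\bigl(1+O(|X|^{-\eta/2})\bigr).
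\]
Since $c<d$, we get $F(\mathcal U)\subseteq\mathcal U$. The error terms decay doubly exponentially along orbits. So, for small $\rho$, the products
\[
\hat X=X\prod_{j\geq0}\Bigl(\frac{X\circ F}{X^d}\circ F^j\Bigr)^{1/d^{j+1}},\quad
\hat W=\beta(W)\prod_{j\geq0}\Bigl(\frac{\beta(W\circ F)}{\beta(W)^c}\circ F^j\Bigr)^{1/c^{j+1}}
\]
converge to analytic functions on $\mathcal U$. They satisfy $\hat X\circ F=\hat X^d$ and $\hat W\circ F=\hat W^c$. The ratios $\hat X/X$ and $\hat W/W$ are $1+O(W)$, and we may assume that their absolute values lie in $[1/2,2]$. Moreover,
\begin{equation}\label{eq:model}
W=\Psi(\hat W)+O(|X|^{-\eta/2}).
\end{equation}
We write $\hat X_n$ and $\hat W_n$ for their compositions with $F^n\circ\gamma_0$, where these are defined.

By (H3), $\gamma_0(t)\in\mathcal U$ for large $|t|$. The function $\hat W_0^a\hat X_0^b$ is analytic at $t=\infty$. Its value there,
\[
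\Lambda=(W_0^aX_0^b)(\infty)\in K^*,
\]
does not depend on $v$. For each $n$, the power $(\hat W_0^a\hat X_0^b)^{c^nd^n}=\hat W_n^{ad^n}\hat X_n^{bc^n}$ is an analytic function of $1/\varphi_n$. So $\hat W_0^a\hat X_0^b=\Lambda+O(t^{-e_n})$ for all $n$, and hence
\begin{equation}\label{eq:monomial}
\hat W_0^a\hat X_0^b=\Lambda .
\end{equation}

\begin{lem}\label{lem:region}
Suppose $|\Lambda|_v\geq1$, and put $\lambda_*=b^{-1}\log|\Lambda|_v$. There is $L>0$ such that, for all large $n$, the map $F^n\circ\gamma_0$ sends the closure of $\Omega(\lambda_*+Lc^{-n})$ into $\mathcal U$. On this set,
\begin{equation}\label{eq:sizes}
\log|\hat X_n|=d^nG,\qquad\log|\hat W_n|=-\frac ba\,c^n(G-\lambda_*).
\end{equation}
In particular, $G$ is harmonic there.
\end{lem}

\begin{proof}
Choose $L$ with $4e^{-bL/a}<\rho$. Let $O$ be the component of
\[
\Omega(\lambda_*+Lc^{-n})\cap(F^n\circ\gamma_0)^{-1}(\mathcal U)
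\]
that contains all large $t$. The first formula in \eqref{eq:sizes} holds on $O$ by the definition of $G$. By \eqref{eq:monomial} and analytic continuation, $\hat W_n^{ad^n}\hat X_n^{bc^n}=\Lambda^{c^nd^n}$ on $O$, which gives the second. Therefore $|W_n|\leq\rho/2$ on $O$. By (H3), we also have on $O$
\[
\log\bigl(|X_n|^\eta|W_n|^{2c}\bigr)\geq\eta(d^n-c^n)G+O(1)\geq\eta L\bigl((d/c)^n-1\bigr)+O(1).
\]
For large $n$ this is at least $1$. So the closure of $O$ is mapped into $\mathcal U$, and $O=\Omega(\lambda_*+Lc^{-n})$ by connectedness.
\end{proof}

\subsection{The Absolute Values of $\Lambda$}
Symmetric differentials were used by Bogomolov \cite{Bog77} to bound curves of given genus on a surface. We apply them to curves that lie only approximately on $Z_\xi$.

\begin{lem}\label{lem:unit}
We have $|\Lambda|_v\leq1$.
\end{lem}

\begin{proof}
Suppose $\lambda_*=b^{-1}\log|\Lambda|_v>0$. We write $A_n\lesssim B_n$ if $A_n\leq e^{o(d^n)}B_n$, uniformly on the set under consideration.

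\medskip
{\bf Step 1: a sequence of correspondences.}
By Lemma \ref{lem:positive}, there is $N_0\geq1$ such that $\deg\mathcal M_\xi>0$ whenever $\xi$ has order greater than $N_0$. Let $\mathcal Z$ be the union of the curves $Z_\xi$ with $\xi$ of order at most $d^2N_0$. Let $Q$ be its reduced bihomogeneous equation, of total degree $D$.

Given $n$, let $m=m(n)$ be the least integer with $e_m/\gcd(e_m,bc^n)>N_0$. This quotient is then at most $d^2N_0$, and so $e_m=O(c^n)$. Let $\Gamma_n$ be the normalization of the curve
\[
\{\varphi_m(t)=\varphi_m(t')\}\subseteq T\times T,
\]
regarded as a finite cover of the $t$-line. The vector field
\[
\partial=\varphi_m'(t')\,\partial_t+\varphi_m'(t)\,\partial_{t'}
\]
is tangent to it, and $G(t)=G(t')$ on it.

The branches of $\Gamma_n$ over $t=\infty$ are $t'=\zeta t+O(1)$, with $\zeta^{e_m}=1$. On such a branch $\hat W_0(t')^{c^m}=\hat W_0(t)^{c^m}$, so the ratio $\hat W_0(t')/\hat W_0(t)$ is the constant $\zeta^{-b}$. Hence
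\begin{equation}\label{eq:rotation}
\hat W_n(t')=\xi\,\hat W_n(t),\qquad\xi=\zeta^{-bc^n}.
\end{equation}
These numbers $\xi$ form a cyclic group whose order divides a power of $c$ and lies in $(N_0,d^2N_0]$. We restrict to an infinite set of $n$ for which this group has the same generator $\xi_0$. Let $\omega_{ij}$ be given by Lemma \ref{lem:differential} for $Z_{\xi_0}\subseteq\mathcal Z$.

On compact subsets of $T$ we have
\begin{equation}\label{eq:derivative}
\|\Pi_n'\|\lesssim e^{d^nG},\qquad|\varphi_m'|\lesssim1 .
\end{equation}
The first bound follows from \eqref{eq:green}, the uniform continuity of $G$, and Cauchy's estimate on small discs. The second holds because $e_m=o(d^n)$ and the roots of $\varphi_m$ are uniformly bounded. Indeed, for $T=\A^1$ they lie in $\{G=G(0)\}$.

\medskip
{\bf Step 2: the image of $\Gamma_n$ is very close to $\mathcal Z$.}
Put $Q_n=Q(\Pi_n(t),\Pi_n(t'))$. Fix $\lambda>\lambda_*$ and let $n$ be large. Every component of $\Gamma_n$ over $\Omega(\lambda)$ contains a branch over $\infty$. By Lemma \ref{lem:region} and analytic continuation, \eqref{eq:rotation} holds on that component. So the map $(\Psi(\hat W_n(t)),\Psi(\hat W_n(t')))$ sends it into $\mathcal Z$.

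By \eqref{eq:model} and Cauchy's estimate, $W_n-\Psi(\hat W_n)$ and its derivative are $\lesssim e^{-d^n\eta G/2}$ on compact subsets of $\Omega(\lambda)$. Over such subsets we therefore have
\begin{equation}\label{eq:outer}
|Q_n|,\ |\partial Q_n|\lesssim e^{d^n(D-\eta/2)G}.
\end{equation}

We extend this estimate slightly below the level $\lambda_*$. Let $\epsilon\in(0,\lambda_*)$ be small.
\begin{itemize}
\item If $T=\A^1$, put $\Omega^-=\{G>\lambda_*-\epsilon\}$.
\item If $T=\Gm$, then $G=a\log|t|+\mathrm{const}$ on $\Omega(\lambda_*)$. Let $\Omega^-$ be the set where this affine function of $\log|t|$ exceeds $\lambda_*-\epsilon$.
\end{itemize}
In both cases $\Omega^-$ is connected, and $G\geq\lambda_*-\epsilon$ on it. Fix a large $R\in|\C_v^*|$ and put $\mathcal D=\Omega^-\cap\{|t|<2R\}$, which is also connected.

Apply the maximum principle inside the boundary of $\Omega(\lambda_*+\epsilon)$. When $T=\Gm$, apply it to the polynomials obtained by multiplying $Q_n(t,\zeta t)$ and $(\partial Q_n)(t,\zeta t)$ by a power $t^{O(d^n)}$. Over $\overline{\Omega^-}\setminus\Omega(\lambda_*+\epsilon)$, we find that $|Q_n|$ and $|\partial Q_n|$ are
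\[
\lesssim\exp\bigl(d^n((D-\eta/2)\lambda_*+O(\epsilon))\bigr).
\]
Put $\kappa=\eta\lambda_*/4$ and fix $\epsilon$ small enough. Together with \eqref{eq:outer}, this gives
\begin{equation}\label{eq:close}
|Q_n|,\ |\partial Q_n|\lesssim e^{d^n(DG-\kappa)}\quad\text{on $\Gamma_n$ over $\overline{\mathcal D}$}.
\end{equation}

\medskip
{\bf Step 3: $G$ is harmonic on $\Omega^-$.}
Write $\Pi_n(t)=(X_1,X_2)$ and $\Pi_n(t')=(X_1',X_2')$ in this step. Evaluate $\omega_{ij}$ on the image of $\partial$ under $(W_n(t),W_n(t'))$, viewing a section of $\mathcal O(-1,0)$ as a function of degree $-1$ in $(X_1,X_2)$. This gives an analytic function $f_{ij}$ on the part of $\Gamma_n$ where $X_iX_j'\neq0$.

Call $(i,j)$ \emph{admissible} at a point if
\[
\vartheta_{ij}:=\frac{|X_iX_j'|}{\|\Pi_n(t)\|\,\|\Pi_n(t')\|}\geq\frac1{100}.
\]
At such a point over $\overline{\mathcal D}$, the affine coordinates of $S_{ij}$ are bounded, and their $\partial$-derivatives are $\lesssim1$ by \eqref{eq:derivative}. By Lemma \ref{lem:differential}(2) and the Nullstellensatz, a fixed power of $\omega_{ij}-\omega_{i'j'}$ lies in the ideal $(Q,dQ)$. So \eqref{eq:close} provides $\kappa'>0$ such that, for admissible pairs,
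\begin{equation}\label{eq:glue}
|f_{ij}|\lesssim e^{-d^nG},\qquad|f_{ij}-f_{i'j'}|\lesssim e^{-d^n(G+2\kappa')}.
\end{equation}

The first bound is attained at some point. Choose $t_n$ with $|t_n|=R$ and $|\varphi_m'(t_n)|\geq|e_m|_vR^{e_m-1}$. Choose $P_n=(t_n,t_n')\in\Gamma_n$ on a component where \eqref{eq:rotation} holds with $\xi=\xi_0$. Since $R$ is large, $t_n'$ stays in a compact set on which $\hat W_0'/\hat W_0\sim-b/t$ is defined and does not vanish. Thus, at $P_n$,
\[
\Bigl|\frac{\partial\hat W_n(t)}{\hat W_n(t)}\Bigr|=\Bigl|\frac{\partial\hat W_n(t')}{\hat W_n(t')}\Bigr|
=\Bigl|c^n\varphi_m'(t_n)\frac{\hat W_0'(t_n')}{\hat W_0(t_n')}\Bigr|\gtrsim1 .
\]
The pull-back of $X_1\omega_{11}$ by $(\Psi(s),\Psi(\xi_0s))$ is $\varpi(s)(ds/s)^l$, for a non-zero convergent series $\varpi$. By \eqref{eq:sizes}, $\hat W_n(t_n)\to0$ and $\log|\hat W_n(t_n)|=O(c^n)$, so $|\varpi(\hat W_n(t_n))|\gtrsim1$. Replacing $\Psi(\hat W_n)$ with $W_n$ causes an error $\lesssim e^{-d^n\eta G/2}$. Hence
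\begin{equation}\label{eq:lower}
|f_{11}(P_n)|\gtrsim e^{-d^nG(t_n)}.
\end{equation}

On $\Gamma_n$ over $\overline{\mathcal D}$, define the upper semicontinuous function
\[
\Theta_n=\frac G2+d^{-n}\max_{(i,j)\text{ admissible}}\Bigl(\log|f_{ij}|+\frac14\log|X_iX_j'|\Bigr).
\]
By \eqref{eq:green}, \eqref{eq:glue} and \eqref{eq:lower}, we have $\Theta_n\leq o(1)$ and $\Theta_n(P_n)\geq-o(1)$.

Let $n$ be large, and consider a point where $\Theta_n>-\kappa'$. By \eqref{eq:glue}, the admissible $|f_{ij}|$ are within a factor $2$ of each other there. Some pair has $\vartheta_{ij}=1$, so the maximum is attained only by pairs with $\vartheta_{ij}\geq1/16$. These pairs remain admissible nearby. Thus $\Theta_n-G/2$ is subharmonic near that point.

Suppose $G$ is not harmonic on $\mathcal D$. Choose a relatively compact subdomain $\mathcal D'$, regular for the Dirichlet problem, which contains $\{|t|=R\}$ and on which $G$ is not harmonic. Let $h$ be the harmonic function on $\mathcal D'$ with the boundary values of $G$. Then $h-G>0$ on $\mathcal D'$, so $h-G\geq c_0>0$ on $\{|t|=R\}$. Choose $\epsilon'\in(0,1/2)$ with $\epsilon'(h-G)<\kappa'/2$. The function
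\[
\Theta_n+\epsilon'(h-G)=\Bigl(\Theta_n-\frac G2\Bigr)+\Bigl(\frac12-\epsilon'\Bigr)G+\epsilon'h
\]
is subharmonic near each point where it exceeds $-\kappa'/2$. It is at most $o(1)$ over the boundary of $\mathcal D'$, and at least $\epsilon'c_0-o(1)$ at $P_n$. This contradicts the maximum principle. So $G$ is harmonic on $\mathcal D$, and hence on $\Omega^-$.

\medskip
{\bf Step 4: conclusion.}
The boundary of $\Omega^-$ in $T$ is non-empty. For $T=\A^1$ this is because $G$ attains its minimum and is not constant. On this boundary $G=\lambda_*-\epsilon$. The function
\[
\log|Y_n|-\Bigl(d^n-\frac ba\,c^n\Bigr)G
\]
is subharmonic on $\Omega^-$. By \eqref{eq:sizes}, it tends to $(b/a)c^n\lambda_*$ at $t=\infty$. By \eqref{eq:green}, it is at most $(b/a)c^n(\lambda_*-\epsilon)+O(1)$ on the boundary. For large $n$, this contradicts the maximum principle.
\end{proof}

\subsection{A Capacity Estimate}
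By Lemma \ref{lem:unit} and the product formula, $|\Lambda|_v=1$ for every place $v$. So Lemma \ref{lem:region} applies at every place, with $\lambda_*=0$.

Fix $v$, and choose $\rho_1<e^{-bL/a}/4$ so small that $g$ maps the closure of $B=\{|W|<\rho_1\}$ into $B$. Let $V_m$ be the component of $g^{-m}(B)$ containing $W=0$.

\begin{lem}\label{lem:basin}
The only zero of $g^m$ in $V_m$ is $W=0$.
\end{lem}

\begin{proof}
Let $n$ be large compared with $m$, and put $\Omega=\Omega(Lc^{-n})\cup\{\infty\}$. This is an open subset of $\P^1$, and $G=Lc^{-n}$ on its boundary. When $T=\Gm$, it stays away from $t=0$ because $G$ is harmonic on $\Omega(Lc^{-n})$.

On $\overline\Omega$ we have $d^{n-m}G\geq Ld^{-m}(d/c)^n$, which tends to infinity with $n$. So \eqref{eq:approx} and \eqref{eq:green} give, for the chordal distance,
\begin{equation}\label{eq:shadow}
\operatorname{dist}(W_n,\,g^m\circ W_{n-m})=O\bigl(e^{-\eta d^{n-m}G}\bigr)\quad\text{on }\overline\Omega .
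\end{equation}
By \eqref{eq:sizes}, $|W_n|>2\rho_1$ on the boundary of $\Omega$. Hence the image of this boundary under $W_{n-m}$ misses $V_m$. The rational function $W_{n-m}$ is an open map and vanishes at $\infty$. Since $V_m$ is connected, we get $V_m\subseteq W_{n-m}(\Omega)$.

A zero of $g^m$ in $V_m\setminus\{0\}$ is therefore of the form $W_{n-m}(t)$, with $t\in\Omega\setminus\{\infty\}$. At this point \eqref{eq:shadow} and \eqref{eq:sizes} give
\[
\Bigl(\eta d^{n-m}-\frac ba\,c^n\Bigr)G(t)\leq O(1).
\]
This is impossible for large $n$, since $G(t)>Lc^{-n}$.
\end{proof}

The last paragraph of the following proof is a special case of a theorem of Lopes \cite{Lop86}.

\begin{proof}[Proof of Proposition \ref{prop:wedge}]
We use the coordinate $u=1/W$, in which $g$ becomes $g_1(u,1)/g_2(u,1)$ and the fixed point is $\infty$. By Lemma \ref{lem:basin}, the Green function of $V_m$ with pole at $\infty$ is
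\[
G_m=-c^{-m}\log\bigl(|W\circ g^m|/\rho_1\bigr)=\log|u|+c^{-m}\log\rho_1+o(1).
\]
The Julia set $J_v$ lies in the complement of $V_m$, which has capacity $\rho_1^{-1/c^m}$. Hence $J_v$ has capacity at most $1$.

Let $\mu_v$ be the canonical measure of $g$, which is supported on $J_v$. Since $\mathbf g(1,0)=(1,0)$, its logarithmic potential is
\[
U(u)=\lim_nd^{-n}\log\|\mathbf g^n(u,1)\|_v .
\]
By \cite{DeM03} and \cite[Section 10.2]{BR10}, its energy is
\[
\int U\,d\mu_v=\frac{\log|\Res(\mathbf g)|_v}{d(d-1)}.
\]
This energy is at most the logarithm of the capacity of $J_v$. So $|\Res(\mathbf g)|_v\leq1$ for all $v$, and the product formula forces equality at every place.

Now let $v$ be archimedean. Then $\mu_v$ has energy $0$, so it is the equilibrium measure of the compact set $J_v$ in the sense of potential theory, and $U\geq0$. The function $U-G_m$ is harmonic and non-negative on $V_m$, and its value at $\infty$ tends to $0$. By Harnack's inequality, $G_m\to U$ near $\infty$. Since $G_m\circ g=c\,G_{m+1}$, we get $U\circ g=c\,U$ near $\infty$. On the other hand,
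\[
U\circ g=d\,U-\log|A|,\qquad A(u)=g_2(u,1),
\]
and $A$ is a polynomial of degree $d-c\geq1$. Thus $(d-c)U=\log|A|$ near $\infty$, and so $|A\circ g|=|A|^c$ there. It follows that the rational function $A\circ g$ is a constant multiple of $A^c$. Comparing degrees gives $d=c$, which is the desired contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

In this section, we combine the previous results. If $e_n$ is bounded, it is eventually constant, and \eqref{eq:proj} gives case (1) of Theorem \ref{thm:main}. So we assume that $e_n\to\infty$ and prove that $\deg F^n(C)$ is bounded. We may assume that $C\not\subseteq H_\infty$. We may replace $C$ with $F^m(C)$. We may also replace $F$ with an iterate, because $\deg F(C')\leq d\deg C'$ for every curve $C'$. We use the notation of Lemma \ref{lem:normal}.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
We may assume that $t=\infty$ lies over $p$ and that $F_\infty$ is unramified along the whole orbit of $p$. At each point of this orbit, choose local coordinates $(z,w)$ with $H_\infty=\{z=0\}$. The germs of $F$ then have the form required in Lemma \ref{lem:stable}. The arc $\alpha_n$ given by $F^n\circ\gamma_0$, with $s=1/t$, has index $e_n$. Since $e_n\to\infty$, the lemma gives $q(\alpha_n)=1$. Thus $e_n=d^n\ord_s(z\circ\alpha_0)$, and \eqref{eq:proj} concludes the proof.
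\end{proof}

We now turn to the plane.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p\in H_\infty$ be the image of $t=\infty$. If its orbit contains a critical point of $F_\infty$ only finitely often, then Theorem \ref{thm:higher} applies. Otherwise the orbit lands in a superattracting cycle. We may then assume that $p$ is the fixed point $[x:y]=[0:1]$. Write $F=(P,Q)$, and let $\delta_x<\delta_y$ be the orders of the poles of $x\circ\gamma_0$ and $y\circ\gamma_0$ at $t=\infty$. Here $\delta_y>0$, while $\delta_x$ may be non-positive.

\medskip
{\bf Step 1: choice of a divisor.}
If the local degree of $F_\infty$ at $p$ is less than $d$, put $\theta=1$.

If it equals $d$, we rescale the coordinates so that the leading form of $P$ is $x^d$ and the coefficient of $y^d$ in $Q$ is $1$. We then let $\theta$ be the largest of $0$, of $\delta_x/\delta_y$, and of the numbers $j/(d-i)$, where $x^iy^j$ runs over the monomials of $P$ with $i<d$. In this case $0\leq\theta<1$.

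We postpone the case $\theta=0$ to Step 3. Otherwise write $\theta=k/r$ in lowest terms, give $x$ and $y$ the weights $k$ and $r$, and set
\[
y=z^{-r},\qquad x=wz^{-k}.
\]
For $\theta=1$ this is a chart of $\P^2$ at $p$. For $\theta<1$ it is a cyclic cover of a chart on a weighted blow-up at $p$.

When $\theta<1$, the weighted leading forms of $P$ and $Q$ are a form $P_\theta=x^d+\cdots$ of weight $dk$, and $y^d$. In both cases, $F$ lifts to a formal map
\[
(z,w)\longmapsto\bigl(z^dU(z,w),\ f(w)+O(z)\bigr),
\]
with $U$ a unit. Here $f=F_\infty$ if $\theta=1$, and $f(w)=P_\theta(w,1)$ if $\theta<1$.

Substitute $t=s^{-r}$. Then $F^n\circ\gamma_0$ lifts to an arc $\alpha_n=(z_n,w_n)$ centered at $(0,f^n(w_0(0)))$. The center is finite because $\delta_x\leq\theta\delta_y$. The field generated by $\alpha_n$ is obtained from $\C((1/\varphi_n))$ by adjoining an $r$-th root of $y\circ F^n\circ\gamma_0$. Hence $e_n\leq\iota(\alpha_n)\leq re_n$. By \eqref{eq:proj}, the ratio $q(\alpha_n)/\deg F^n(C)$ is bounded above and below by positive constants. So it suffices to bound $q(\alpha_n)$.

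\medskip
{\bf Step 2: dynamics on the divisor.}
If the orbit of $w_0(0)$ under $f$ eventually avoids the critical points, Lemma \ref{lem:stable} bounds $q(\alpha_n)$. Otherwise this orbit lands in a superattracting cycle of $f$.

We claim that $f$ does not have local degree $d$ at every point of this cycle. For $\theta=1$ this is our assumption. For $\theta<1$, the map $f$ is a monic polynomial. It has no term in $w^{d-1}$, because $\theta$ is not an integer. If the claim failed, the cycle would be a single point $w_*$ with $f=(w-w_*)^d+w_*$. This forces $w_*=0$, $f=w^d$ and $w_0(0)=0$. But $f=w^d$ means that $\theta$ is larger than every $j/(d-i)$. Then $\theta=\delta_x/\delta_y$, and so $w_0(0)\neq0$. This proves the claim.

After replacing $F$ and $C$, and keeping the same weights, we may therefore assume that all the arcs are centered at a fixed point $w_*$ of $f$ of local degree $c$, with $2\leq c<d$.

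Suppose first that $\ord_s(w_n-w_*)/\ord_sz_n$ is bounded below by a positive constant. The arc $\alpha_n$ lies on a curve of degree at most $(r+1)\deg F^n(C)$ in the $(z,w)$-plane. So Lemma \ref{lem:krasner} bounds $q(\alpha_n)$.

Suppose now that this ratio takes arbitrarily small values. Take $X$ and $Y$ to be multiples of $y^k$ and $x^r-w_*^ry^k$. The weighted leading forms of $X\circ F$ and $Y\circ F$ have weight $dkr$, so they are forms of degree $d$ in $X$ and $Y$. They have no common zero, which gives $\mathbf g$ and (H1). The function $W$ is a multiple of $w^r-w_*^r$, and it semiconjugates $f$ to $g$. So $g$ has local degree $c$ at $W=0$, and (H2) holds after rescaling $X$ and $Y$. Along $\alpha_n$, the function $W$ has order at most $r\ord_s(w_n-w_*)$, while $X$ has a pole of order $kr\ord_sz_n$. Thus (H3) holds after replacing $C$ with a suitable $F^n(C)$. Proposition \ref{prop:wedge} now contradicts $e_n\to\infty$.

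\medskip
{\bf Step 3: the case $\theta=0$.}
Here $P\in\C[x]$, and $x\circ\gamma_0$ has no pole at $t=\infty$. If $x\circ\gamma_0$ is constant, every $F^n(C)$ is a line. Otherwise $T=\Gm$ and $x\circ\gamma_0\in\C[t^{-1}]$, and we repeat the whole argument at the end $t=0$.

The only case left is that in which this end also leads to $\theta=0$. Then there is a linear form $x'$ such that $x'\circ F=P_1(x')$ for a polynomial $P_1$, and $x'\circ\gamma_0\in\C[t]$ is not constant. The forms $x$ and $x'$ are independent. Let $\beta_1$ be a B\"ottcher coordinate of $P_1$ at infinity. For all $n$,
\[
\beta_1(x'\circ\gamma_0)^{d^n}=\beta_1(x'\circ F^n\circ\gamma_0)\in\C((t^{-e_n})).
\]
Since $e_n\to\infty$, the series $\beta_1(x'\circ\gamma_0)$ is a monomial. Hence $x'\circ F^n\circ\gamma_0$ is a function of $t^{d^n}$. By symmetry, so is $x\circ F^n\circ\gamma_0$. Therefore $e_n\geq d^n$, and the degrees are bounded by \eqref{eq:proj}.
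\end{proof}

\section{Curves with Orbits of Bounded Degree}\label{sect:bounded}

In this section, $F$ is any endomorphism of $\P^2$ of degree $d>1$. We use the notion of a web from \cite{FP15}.

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
We may assume that $C$ is not preperiodic. Let $M$ bound the degrees of the curves $F^n(C)$. Let $\mathcal B$ be the set of irreducible curves $C'$ with $\deg F^n(C')\leq M$ for all $n\geq0$. For fixed $n$, this condition says that $R\circ F^n$ vanishes on $C'$ for some non-zero form $R$ of degree $M$. So $\mathcal B$ is closed in the quasi-projective variety of irreducible curves of degree at most $M$.

We claim that $\dim\mathcal B\leq1$. Choose $m$ with $d^m>M^3$, and let $x$ be a point such that $F^m(x)$ is not a critical value of $F^m$. Let $C'\in\mathcal B$ pass through $x$. By \eqref{eq:proj}, the map $C'\to F^m(C')$ has degree greater than $M^2$. Since $F^m$ is a covering over a neighborhood of $F^m(x)$, the curve $C'$ contains more than $M^2$ points of the finite set $F^{-m}(F^m(x))$. By B\'ezout's theorem, these points determine $C'$. Thus only finitely many members of $\mathcal B$ pass through a general point, which proves the claim.

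The map $C'\mapsto F(C')$ from $\mathcal B$ to itself has closed graph and finite fibers. So, outside a finite set, it sends each one-dimensional component of $\mathcal B$ into a single one-dimensional component. The curves $F^n(C)$ are distinct, so they eventually avoid any finite subset of $\mathcal B$. The sequence of components containing them is therefore eventually periodic, and so is the sequence of their degrees.

Finally, a fixed number $l\geq1$ of members of $\mathcal B$ pass through a general point of $\P^2$. Near such a point they are the leaves of $l$ distinct foliations. They form a pencil if $l=1$ and an $l$-web if $l>1$, and $F$ maps leaves to leaves.
\end{proof}

Corollary \ref{cor:main} follows at once from Theorems \ref{thm:main} and \ref{thm:bounded}. We close with a map for which both cases of Theorem \ref{thm:main} are visible on an exceptional divisor.

\begin{example}
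Let $F(x,y)=(x^2-y,\,y^2)$, which is conjugate to a map considered in \cite[Section 1.3]{Zho25}. The point $[0:1]$ is totally invariant. In the chart $y=z^{-2}$, $x=w/z$, the map is $(z^2,\,w^2-1)$.

The curves $w=\mathrm{const}$ are the invariant graphs of Lemma \ref{lem:stable}. They form the pencil $x^2=\lambda y$, on which $F$ acts by $\lambda\mapsto(\lambda-1)^2$. A general member has an infinite orbit of constant degree $2$.

The line $C=\{x=1\}$ is given by $w=z$. For $F^2$, the point $w=0$ is fixed with $c=2$ and $d=4$. Along $F^{2n}(C)$, the coordinates $w$ and $z$ have orders $2^n$ and $4^n$. So this branch is attracted to the divisor $\{z=0\}$, and Proposition \ref{prop:wedge} shows that $\deg F^n(C)$ is eventually a constant multiple of $2^n$.
\end{example}

\end{document}
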